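\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{informal}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Envy}{\textsc{Envy}}
\newcommand{\Deff}{\Delta_{\mathit{eff}}}
\newcommand{\Alg}{\textsc{Lazy-Menu}}
\newcommand{\xo}{x^{\circ}}
\newcommand{\zo}{z^{\circ}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Sequential Fair Allocation Beyond Linear Utilities:\\ Diverse Preferences Break the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fixed stock of $K$ divisible resources is handed out to individuals who arrive at random over $T$ rounds. For finitely many linear utilities, Sinclair, Jain, Banerjee and Yu showed that keeping envy below $L$ costs a waste of order $\min\{\sqrt T,1/L\}$. In particular, exact envy-freeness costs $\sqrt T$. They left open the tradeoff for other utilities, such as Cobb--Douglas and Leontief.

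We determine this tradeoff for continuously distributed smooth and Leontief preferences, counting misallocated resources as well as leftover ones. The answer depends on the number of resources, and the $\sqrt T$ barrier fails. For smooth strictly concave utilities the optimal inefficiency is $\min\{\sqrt T,1/(L+T^{-2/(K-1)})\}$. If the number of individuals is known in advance, it improves to $\min\{\sqrt T,(L+T^{-2/(K-1)})^{-1/2}\}$. For Leontief utilities it is $\min\{\sqrt T,1/(L+T^{-1/(K-1)})\}$, and a strategyproof mechanism attains it. The bounds are tight up to constants, apart from an additive $\log T$ for smooth utilities and a factor $\sqrt{\log T}$ in one boundary case. The lower bounds hold for each economy in these classes, and the first holds for every distribution over smooth utilities.
\end{abstract}

\section{Introduction}

A mobile food pantry leaves the warehouse with a fixed stock and visits $T$ sites. At each site it learns who has come and what they like, and it must serve them before moving on. It has two goals. Nobody should prefer a bundle given to someone else, at any site, and little of the stock should be wasted. If all arrivals were known in advance, a competitive equilibrium from equal incomes would meet both goals exactly \cite{varian74}.

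Sinclair, Jain, Banerjee and Yu \cite{sjby} showed that the goals conflict when arrivals are revealed online. Their \emph{envy-efficiency uncertainty principle} says that envy at most $L$ forces waste of order $\min\{\sqrt T,1/L\}$, and their guardrail algorithm attains this rate, both up to logarithmic factors. The case $L=0$ has a simple explanation. Identical people must be treated identically, so the first round fixes the ration, and a safety stock of order $\sqrt T$ has to absorb all later noise.

That theory covers finitely many types with linear utilities, and it measures efficiency by the leftover stock. Its authors name Leontief and Cobb--Douglas utilities as important omissions, and leave both upper and lower bounds for general utilities open. The question involves more than a change of utility function. Real clients want balanced bundles, and no two want exactly the same one. Leftover stock also misses part of the loss: a pantry that gives everyone the same box may leave nothing behind and still be far from Pareto efficient. We ask what fairness costs in this setting.

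\subsection{Overview of our Contributions}

We measure inefficiency by the largest amount of resources that could be withheld, after redistribution, without making anyone worse off. This is at least the leftover stock. Let $W^*(L,T)$ be the least inefficiency that an online algorithm can attain, together with envy at most $L$, with a prescribed constant probability. Attendance is \emph{random} if the number of arrivals in each round is uncertain, and \emph{fixed} if only their preferences are. Throughout, $d=K-1$.

\begin{informal}[See Theorems \ref{thm:random}, \ref{thm:fixed}, \ref{thm:leontief} and \ref{thm:upper}]
In every economy of the classes below, $W^*(L,T)$ has the stated order.
\begin{center}\upshape
\begin{tabular}{llll}
\toprule
Preferences & Attendance & $W^*(L,T)$ & $W^*(0,T)\ll\sqrt T$ for\\
\midrule
smooth and diverse & random & $\min\{\sqrt T,\ (L+T^{-2/d})^{-1}\}$ & $K\ge6$\\
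smooth and diverse & fixed & $\min\{\sqrt T,\ (L+T^{-2/d})^{-1/2}\}$ & $K\ge4$\\
Leontief, with a density & either & $\min\{\sqrt T,\ (L+T^{-1/d})^{-1}\}$ & $K\ge4$\\
\bottomrule
\end{tabular}
\end{center}
The upper bounds in the first two rows carry an additive $\log T$, which is irrelevant when $L\le1/\log^2T$. The lower bound in the second row loses a factor of at most $\sqrt{\log T}$ when $K=3$. Otherwise the bounds match up to constants.
\end{informal}

The theorem has three consequences.

\emph{Exact envy-freeness can be far cheaper than $\sqrt T$.} With ten resources and Leontief preferences, there is a strategyproof mechanism under which nobody envies anybody and the waste is $O(T^{1/9})$. In every row the exponent tends to zero as $K$ grows.

\emph{The curve of \cite{sjby} is universal in a precise range.} The lower bound in the first row holds for every distribution over smooth utilities. Under random attendance, $\min\{\sqrt T,1/L\}$ is therefore the right answer for every regular economy (Section \ref{sec:model}) when $K\le5$ or $L\ge T^{-2/d}$, up to the additive $\log T$. When $K\ge6$ and $L\ll T^{-2/d}$, every diverse economy beats it.

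\emph{Uncertainty about tastes is cheaper than uncertainty about numbers.} For smooth preferences, knowing the head count replaces $1/L$ by $1/\sqrt L$.

To see where the rates come from, suppose that an algorithm can change each bundle by $r$ without exceeding its envy allowance. In the last $s$ rounds it faces noise $\sqrt s$ and can correct $rs$, so it loses $\max_s(\sqrt s-rs)\approx1/r$. With identical individuals, $r\approx L$. With diverse individuals, the equilibrium bundles are scattered over a $d$-dimensional budget plane, at typical spacing $h=T^{-1/d}$. Each individual strictly prefers her own bundle to her neighbor's, by about $h^2$ for smooth utilities and $h$ for Leontief ones. This margin acts as a free envy allowance. The square root in the second row appears because moving a distance $r$ along a smooth indifference surface changes the cost of a bundle by only $r^2$.

There are two obstacles to making this rigorous. An adjusted bundle must also be safe against \emph{future} arrivals, some of whom will have almost the same tastes as its owner. Our algorithm, \Alg, lets everyone receive her favorite bundle from one nonlinear menu, and decides each small patch of that menu only when it is first needed. A lower bound, in turn, must handle every menu that an algorithm could adapt to the data, even when the space of preferences is infinite dimensional. We show that all menus, seen through the utilities they offer, have at most the metric entropy of convex functions of $d$ variables. It follows that the early rounds nearly determine the utility of everyone who comes later.

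\subsection{Other Motivating Examples}

\head{Shared computing.} Jobs that need processors, memory, bandwidth and accelerators in fixed proportions have Leontief utilities \cite{drf}. The proportions vary from job to job and are self-reported, so strategyproofness matters.

\head{Distribution by appointment.} An agency with a list of registered clients knows how many people it will serve, but learns their needs only when they arrive. This is fixed attendance.

\section{Related Work}

\head{Envy and waste with arriving individuals:} We build on the model and the hindsight envy criterion of \cite{sjby}. Our lower bounds also use their idea of comparing noise and control over the last rounds. Later work treats perishable resources \cite{perish} and replenishments \cite{replenish}, with finitely many types. To our knowledge, dimension-dependent rates have not appeared in this literature.

\head{Online markets:} Jalota and Ye \cite{jy} study linear Fisher markets with a known number of arriving buyers. They bound regret in the Eisenberg--Gale objective and capacity violation. Their buyers optimize at the prices of their own period, whereas we bound envy between all periods. Nguyen, Teytelboym and Vardi \cite{ntv} construct approximate dynamic equilibria for indivisible goods, exempting a small fraction of the agents. Kash, Procaccia and Shah \cite{kps} study arriving Leontief agents who remain in the system and can receive more later. A separate literature fixes the agents and lets items arrive \cite{zp}.

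\head{Fairness in large economies:} With a continuum of agents whose preferences vary smoothly, envy-freeness and efficiency essentially force equal incomes \cite{varian76,cl}. Our term $T^{-2/d}$ measures the freedom that remains in a finite sample. The description of envy-free allocations as choices from a common menu is classical \cite{hammond}. Our efficiency measure follows the approach of Debreu \cite{debreu}.

\head{Adaptive control and learning:} Spreading the current surplus over the remaining rounds, so that the surplus per round is a martingale, is a standard device in revenue management \cite{jk,jasin}. We use it to steer the menu. Our rigidity theorem combines the union bound of Occam's razor \cite{occam} with classical entropy estimates \cite{bron,kt}.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm and $\one$ for the all-ones vector. The letters $c$ and $C$ denote positive constants that may change between occurrences. They depend on the economy, including $K$, but never on $T$ or $L$. All selections are taken to be measurable.

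\subsection{Model and Assumptions}\label{sec:model}

There are $K\ge2$ resources. In round $t\in\{1,\dots,T\}$, a number $N_t\in\{1,\dots,\bar n\}$ of individuals arrive. The $N_t$ are independent. Each individual $i$ has a type $\theta_i\in\Theta$, drawn from a distribution $P$ independently of everything else, and a utility $u(\cdot,\theta_i)$ with $u(0,\theta_i)=0$. Put $N=\sum_tN_t$, $\mu_t=\E N_t$ and $m_t=\sum_{t'\ge t}\mu_{t'}$. The budget is $B=m_1\beta$ for a fixed $\beta\in(0,\infty)^K$.

An online algorithm knows these distributions and may randomize. In each round it sees the arriving types and irrevocably assigns bundles $X_i\in\R_+^K$. It must always satisfy $\sum_iX_i\le B$.

Fix a constant $\kappa\ge1$. Attendance is \emph{fixed} if every $N_t$ is deterministic, and \emph{random} if $\operatorname{Var}N_t\ge1/\kappa$ for every $t$. We consider four classes of economies, of which the first three are nested.

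\head{Smooth:} Each $u(\cdot,\theta)$ is $C^2$ on $\R^K$, with $1/\kappa\le\partial_ku\le\kappa$ for all $k$ and $\|\nabla^2u\|\le\kappa$.

\head{Regular:} The economy is smooth and utilities are concave. There is a compact box $Q_0\subset\R_+^K$ on which $\nabla^2u\preceq-\mathrm{Id}/\kappa$. Every $\beta'$ with $|\beta'-\beta|\le1/\kappa$ has a population equilibrium (Definition \ref{def:eq}) in which the ball of radius $1/\kappa$ around each bundle lies in $Q_0$.

\head{Diverse:} The economy is regular, $\theta=(\eta,w)$, and
\[
u(x,\theta)=v(x,\eta)+\sum_kw_kg_k(x_k).
\]
Here $v(\cdot,\eta)$ and $g_k$ are $C^2$, $g_k(0)=0$ and $1/\kappa\le g_k'\le\kappa$. The distribution of $\eta$ is arbitrary. Given $\eta$, the taste vector $w\in[0,\kappa]^K$ has a density bounded by $\kappa$.

\head{Leontief:} Here $u(x,\theta)=\min_kx_k/\theta_k$ and $\Theta=\{\theta:\sum_k\theta_k=1,\ \theta_k\ge1/\kappa\}$. The distribution $P$ has a $d$-dimensional density bounded by $\kappa$. Every resource is scarce: $\E[\theta/(p\cdot\theta)]=\beta$ for some $p\in(0,\infty)^K$.

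\head{Examples and limitations:} Let $u=\sum_kw_kg(x_k)$, where $w$ has a bounded density on $[1,2]^K$. Let $g$ equal $\log$ plus a constant on a sufficiently large compact subinterval of $(0,\infty)$, and extend it concavely with the bounds above. This Cobb--Douglas economy is diverse. Its equilibrium bundles are $x_k=\beta'_k\hat w_k/\E\hat w_k$, where $\hat w=w/\|w\|_1$. A concave power in place of $\log$ gives CES preferences. In both cases the extension of $g$ changes preferences only at bundles far from equilibrium. The term $v$ allows general non-separable and non-homothetic preferences. We assume throughout that $P$ is known and that $K$ is constant.

\subsection{Fairness and Efficiency in Offline Allocations}

Our reference allocation is the competitive equilibrium from equal incomes of the whole population.

\begin{definition}[Population Equilibrium]\label{def:eq}
A population equilibrium for the supply $\beta'$ consists of prices $p\in(0,\infty)^K$ and bundles $\xo(\theta)$ such that $\E\xo(\theta)=\beta'$ and each $\xo(\theta)$ maximizes $u(\cdot,\theta)$ over $\{x\ge0:p\cdot x\le p\cdot\beta'\}$.
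\end{definition}

In a regular economy we use the equilibria given by the assumption, normalize $p\cdot\one=1$, and write $I=p\cdot\beta'$. Then $p\cdot\xo(\theta)=I$ and $\nabla u(\xo(\theta),\theta)=\lambda_\theta p$, where $K/\kappa\le\lambda_\theta\le K\kappa$ and $p_k\ge1/(K\kappa^2)$. Concavity and smoothness give, for every $x$,
\begin{equation}\label{eq:taylor}
-\tfrac\kappa2|x-\xo(\theta)|^2\le u(x,\theta)-u(\xo(\theta),\theta)-\lambda_\theta(p\cdot x-I)\le0 .
\end{equation}

In a Leontief economy, the map $p\mapsto\E[\theta/(p\cdot\theta)]$ has the negative definite Jacobian $-\E[\theta\theta^\top/(p\cdot\theta)^2]$. By the inverse function theorem, every $\beta'$ near $\beta$ has an equilibrium $\xo(\theta)=\theta/(p\cdot\theta)$ with $p\in[c,C]^K$.

Our algorithm uses diversity only through the following bound.

\begin{lemma}[Equilibrium Bundles Are Scattered]\label{lem:spread}
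In a diverse economy, $\Pr(|\xo(\theta)-x|\le h)\le Ch^d$ for all $x$ and all $h\le1$, uniformly in $\beta'$.
\end{lemma}
\begin{proof}
The event puts $\nabla u(x,\theta)$ within $\kappa h$ of the segment $\{\lambda p:0\le\lambda\le K\kappa\}$. This neighborhood has volume at most $Ch^d$. Given $\eta$, the vector $\nabla u(x,\theta)$ is an affine image of $w$ with determinant $\prod_kg_k'(x_k)\ge\kappa^{-K}$. Its density is therefore at most $\kappa^{K+1}$.
\end{proof}

\subsection{Approximate Fairness and Efficiency in Online Allocations}

\begin{definition}[Hindsight Envy, Inefficiency and the Frontier]
For a feasible allocation $X$, let
\begin{align*}
\Envy&=\max_{i,j}\ u(X_j,\theta_i)-u(X_i,\theta_i),\\
\Deff&=\max\Big\{\big\|B-\textstyle\sum_iY_i\big\|_1:\ Y_i\ge0,\ \sum_iY_i\le B,\ u(Y_i,\theta_i)\ge u(X_i,\theta_i)\text{ for all }i\Big\}.
\end{align*}
For a fixed $q\in(0,1)$, let $W^*(L,T)$ be the infimum of those $W$ for which some online algorithm has $\Pr(\Envy\le L,\ \Deff\le W)\ge q$.
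\end{definition}

Taking $Y=X$ shows that $\Deff$ is at least the leftover stock, which is the measure used in \cite{sjby}. In a smooth economy, $\Deff=0$ exactly when $X$ is Pareto efficient. In a Leontief economy, $\Deff$ is the total amount that is unallocated or unusable by its recipient:
\begin{equation}\label{eq:leo}
\Deff=\sum_k\Big(B_k-\sum_iu(X_i,\theta_i)\,\theta_{i,k}\Big),
\end{equation}
and each of these $K$ terms is nonnegative.

\begin{lemma}\label{lem:ineff}
In a regular economy, $\Deff\le C\|B-\sum_iX_i\|_1+C\sum_i|X_i-\xo(\theta_i)|^2$.
\end{lemma}
\begin{proof}
If $u(Y_i,\theta_i)\ge u(X_i,\theta_i)$, then \eqref{eq:taylor} gives $p\cdot Y_i\ge p\cdot X_i-C|X_i-\xo(\theta_i)|^2$. Sum over $i$ and use $\|B-\sum_iY_i\|_1\le K\kappa^2\,p\cdot(B-\sum_iY_i)$.
\end{proof}

\section{Uncertainty Principles}

We begin with the lower bounds. In this section constants may also depend on $q$. All statements assume $L\le L_0$ and $T\ge T_0$, for suitable positive constants $L_0\le1$ and $T_0$. We say that a run \emph{succeeds} if $\Envy\le L$ and $\Deff\le W$, and we fix an algorithm that succeeds with probability at least $q$. We may assume $W\le\sqrt T$.

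We use three classical facts.
\begin{enumerate}
\item[(F1)] On a $d$-dimensional cube, the functions that are bounded by $C$ and $C$-Lipschitz have, for each $\epsilon\le1$, a sup-norm $\epsilon$-cover of size $\exp(C'\epsilon^{-d})$ \cite{kt}.
\item[(F2)] The convex functions among them have such a cover of size $\exp(C'\epsilon^{-d/2})$ \cite{bron}; see also \cite{gs}.
\item[(F3)] Consider a sum of at least $s$ independent variables, each bounded by $C$ and with variance at least $c$. It lies in a given interval of length $\lambda$ with probability at most $C'(\lambda+1)/\sqrt s$. This follows from the Berry--Esseen theorem.
\end{enumerate}

For $x\ge0$, let $\size(x)=\|x\|_1$ in a smooth economy and $\size(x)=\min_kx_k$ in a Leontief economy. In both cases $\size(x)/\kappa\le u(x,\theta)\le\kappa\size(x)$.

\begin{lemma}\label{lem:size}
There are constants $c,M>0$ such that every bundle in a successful run has size in $[c,M]$.
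\end{lemma}
\begin{proof}
Feasibility gives $\sum_i\size(X_i)\le\|B\|_1$. Since $\Deff\le\|B\|_1/2$, we also have $\sum_i\size(X_i)\ge\|B\|_1/(2\kappa)$; in the Leontief case use \eqref{eq:leo}. So the average size lies between two positive constants. The envy bound gives $\size(X_j)\le\kappa^2\size(X_i)+\kappa L$ for all $i,j$. The claim follows for small $L_0$.
\end{proof}

Let $Q=\{x\ge0:\size(x)\le M\}$. For nonempty $A\subseteq Q$, let $V(A,\theta)=\sup_{x\in A}u(x,\theta)$ be the value of $A$ as a menu. These functions are uniformly bounded. The next lemma bounds their entropy, without any assumption on the dimension of the type space in the smooth case.

\begin{lemma}[Entropy of Menus]\label{lem:entropy}
For $\epsilon\le1$, the family $\{V(A,\cdot):\emptyset\ne A\subseteq Q\}$ has a sup-norm $\epsilon$-cover of size $\exp(C\epsilon^{-\gamma})$. Here $\gamma=d/2$ for smooth economies and $\gamma=d$ for Leontief economies. If $\Theta$ is finite, one may take $\gamma=1/2$.
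\end{lemma}
\begin{proof}
For finite $\Theta$ there is a cover of size $(C/\epsilon)^{|\Theta|}$. In a Leontief economy, $u(x,\theta')\le(1+\kappa|\theta-\theta'|)u(x,\theta)$. So the functions $V(A,\cdot)$ are uniformly Lipschitz, and (F1) applies after extending them to a cube.

In a smooth economy, write $x=z+y\one$ with $z\perp\one$. Let $Z'\subset\one^\perp$ be a cube containing the projection of $Q$. Every indifference surface of every type is a graph $y=g(z)$ over $\one^\perp$. By implicit differentiation, $|\nabla g|$ and $\|\nabla^2g\|$ are at most a constant $C_1$.

Let $\mathcal G$ be the class of $C_1$-Lipschitz functions $g$ on $Z'$ for which $g-C_1|z|^2/2$ is concave. Let $\varphi_A$ be the pointwise infimum of those $g\in\mathcal G$ that satisfy $g(z)\ge y$ for all $z+y\one\in A$. Then $\varphi_A\in\mathcal G$. Also $|\varphi_A|\le C$, since $A$ is nonempty and the constant $M$ is one of the competing functions.

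Suppose $\|\varphi_A-\varphi_{A'}\|_\infty\le\epsilon$. Fix $\theta$, and let $g$ describe its indifference surface at level $V(A,\theta)$. This surface lies above $A$, so $g\ge\varphi_A\ge\varphi_{A'}-\epsilon$. Every point of $A'$ thus lies below the graph of $g+\epsilon$, and so
\[
V(A',\theta)\le V(A,\theta)+K\kappa\epsilon .
\]
By symmetry, it suffices to cover the functions $\varphi_A$. This follows from (F2), applied to $C_1|z|^2/2-\varphi_A$.
\end{proof}

With $\gamma$ as in Lemma \ref{lem:entropy}, define
\[
\ell=L+\begin{cases}T^{-1/\gamma}&\text{if }\gamma>1,\\ (\log T)/T&\text{if }\gamma=1,\\ 1/T&\text{if }\gamma<1.\end{cases}
\]
We now show that the early rounds determine the utilities of later individuals up to $O(\ell)$ on average.

\begin{theorem}[Rigidity]\label{thm:rigid}
Fix $\zeta\in(0,1/4]$. Call the first $\lceil\zeta T\rceil$ rounds early and the others late. There are a realization of the algorithm's random seed and of the early rounds, a nonempty closed set $F\subseteq Q$, and a function $b\ge0$ with $\E b(\theta)\le C_\zeta\ell$, with the following properties. Conditional on this realization, the run succeeds with probability at least $q/2$. If it succeeds, then all bundles lie in $F$, and every late individual $j$ has
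\begin{equation}\label{eq:pin}
V(F,\theta_j)-b(\theta_j)\le u(X_j,\theta_j)\le V(F,\theta_j).
\end{equation}
\end{theorem}
\begin{proof}
The first individuals of the early rounds form a sample of $n=\lceil\zeta T\rceil$ independent types. For each $\epsilon\in\{1,\frac12,\frac14,\dots\}$ and each pair $\phi,\phi'$ in the $\epsilon$-cover, consider the set $\{\theta:\phi'(\theta)-\phi(\theta)>L+2\epsilon\}$. If its probability exceeds $C'\epsilon^{-\gamma}/n$, the sample misses it with probability at most $\exp(-C'\epsilon^{-\gamma})$. Take $C'$ large and apply a union bound over pairs and scales. With probability at least $1-q/4$, the sample hits every such set.

On this event, let $A,F\subseteq Q$ be any nonempty sets with $V(F,\cdot)\le V(A,\cdot)+L$ on the sample. Approximating both functions from the cover gives
\[
\Pr\big(V(F,\theta)-V(A,\theta)>L+4\epsilon\big)\le C'\epsilon^{-\gamma}/n
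\]
at every scale. Since the functions are bounded, integration yields
\begin{equation}\label{eq:gap}
\E[V(F,\theta)-V(A,\theta)]\le L+C\int_0^1\min\{1,\epsilon^{-\gamma}/n\}\,d\epsilon\le C_\zeta\ell .
\end{equation}

The conditional success probability, given the seed and the early rounds, is at least $q/2$ with probability at least $q/2$. So we can fix a realization that has this property and lies in the event above. Let $A$ be the set of early bundles, and put
\[
F=\{x\in Q:\ u(x,\theta_i)\le u(X_i,\theta_i)+L\text{ for every early individual }i\}.
\]
In a successful run all bundles lie in $F$. Since success is possible, $A\subseteq F$. By definition $V(F,\cdot)\le V(A,\cdot)+L$ on the sample, so \eqref{eq:gap} applies. Finally, success implies $u(X_j,\theta_j)\ge V(A,\theta_j)-L$. Take $b=V(F,\cdot)-V(A,\cdot)+L$.
\end{proof}

For the rest of the section we condition on this realization, with $\zeta=1/4$ unless stated otherwise. Our first lower bound needs neither concavity nor any assumption on $P$.

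\begin{theorem}[Uncertainty Principle for Random Attendance]\label{thm:random}
Every smooth economy with random attendance satisfies
\[
W^*(L,T)\ge c\min\{\sqrt T,\ (L+T^{-2/d})^{-1}\}.
\]
If $\Theta$ is finite, then $W^*(L,T)\ge c\min\{\sqrt T,1/L\}$.
\end{theorem}
\begin{proof}
Let $s=\lfloor\min\{T/2,\epsilon/\ell^2\}\rfloor$ for a small constant $\epsilon$. We couple two runs. They share the first $T-s$ rounds. In the last $s$ rounds they use independent attendance numbers, with totals $n$ and $n'$, and read their types in order from one common i.i.d.\ sequence $\theta_1,\theta_2,\dots$. Given the shared randomness, the two runs are independent and identically distributed. By Jensen's inequality, both succeed with probability at least $q^2/4$.

By (F3), $|n-n'|\ge c'\sqrt s$ except with probability $q^2/16$, once $s$ is large. By Markov's inequality, $\sum_{j\le\bar ns}b(\theta_j)\le Cs\ell\le C\sqrt{\epsilon s}$ except with probability $q^2/16$. Neither $c'$ nor $C$ depends on $\epsilon$. Fix an outcome in which both runs succeed and both bounds hold, say with $n'>n$.

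Write $X_j$ and $X_j'$ for the bundles of the last $s$ rounds in the two runs. Let $G=\sum_{n<j\le n'}X_j'$. By Lemma \ref{lem:size}, $\|G\|_1\ge c\sqrt s$. For small $\epsilon$ we therefore have $\kappa\sum_{j\le n}b(\theta_j)\le\|G\|_1/2$. In the first run, replace each $X_j$ with
\[
Y_j=X_j'+\kappa\,b(\theta_j)\,G/\|G\|_1\qquad(j\le n).
\]
Marginal utilities are at least $1/\kappa$, so \eqref{eq:pin} gives $u(Y_j,\theta_j)\ge u(X_j',\theta_j)+b(\theta_j)\ge u(X_j,\theta_j)$. The second run is feasible, so the new allocation leaves at least $G/2$ unused. Hence $W\ge c\sqrt s\ge c\min\{\sqrt T,1/\ell\}$.

When $\gamma\le1$ we have $\ell\le L+CT^{-1/2}$, and this bound is at least $c\min\{\sqrt T,1/L\}$. Both claims follow.
\end{proof}

The other two lower bounds use the noise in the types, through the following lemma.

\begin{lemma}\label{lem:last}
Let $Y,D:\Theta\to\R$ satisfy $|Y|\le C$, $\operatorname{Var}Y\ge c$, $D\ge0$ and $\E D\le Cr$, where $r$ is sufficiently small. Let $y_i$ be a function of the type and bundle of individual $i$. Suppose that for a fixed $k$, success implies $|B_k-\sum_iy_i|\le W$ and $|y_j-Y(\theta_j)|\le D(\theta_j)$ for all late $j$. Then $W\ge c\min\{\sqrt T,1/r\}$.
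\end{lemma}
\begin{proof}
Let $s=\lfloor\min\{T/2,\epsilon/r^2\}\rfloor$. Except with probability $q/4$, the sum of $D(\theta_j)$ over the last $s$ rounds is at most $Csr\le C\sqrt{\epsilon s}$. Success then puts the sum of $Y(\theta_j)$ over these rounds in an interval of length $2W+C\sqrt{\epsilon s}$ that is determined by the first $T-s$ rounds. Condition on those rounds and on all attendance numbers. By (F3), $q/4\le C(W+1)/\sqrt s+C\sqrt\epsilon$. For small $\epsilon$ and large $s$, this gives $W\ge c\sqrt s$.
\end{proof}

With fixed attendance, an equal split has no envy and no leftover. The next proof must therefore use Pareto inefficiency in an essential way.

\begin{theorem}[Uncertainty Principle for Fixed Attendance]\label{thm:fixed}
Every diverse economy with fixed attendance and $K\ne3$ satisfies
\[
W^*(L,T)\ge c\min\{\sqrt T,\ (L+T^{-2/d})^{-1/2}\}.
\]
For $K=3$, the same holds with $(\log T)/T$ in place of $T^{-2/d}=1/T$.
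\end{theorem}
\begin{proof}
It suffices to prove $W\ge c\min\{\sqrt T,\ell^{-1/2}\}$. We use Theorem \ref{thm:rigid} with a constant $\zeta$ chosen in Step 2. Let $x^*(\theta)$ maximize $u(\cdot,\theta)$ over the compact set $F$.

\head{Step 1: Late bundles are close to $x^*$.} For fixed $\eta$, the function
\[
\Phi(w)=\max_{x\in F}\ v(x,\eta)+\sum_kw_kg_k(x_k)
\]
is convex on $\R^K$, with slopes in $[0,\kappa M]$ along each axis. Put $\xi=\sqrt\ell$ and $J_k(\theta)=\Phi(w+\xi e_k)+\Phi(w-\xi e_k)-2\Phi(w)\ge0$. The integral of $J_k$ over $w_k\in\R$ is $\xi^2$ times the total increase in slope, and so is at most $\kappa M\xi^2$. The density bound gives $\E J_k\le C\ell$.

If $x\in F$ and $u(x,\theta)\ge V(F,\theta)-b(\theta)$, then
\[
\Phi(w\pm\xi e_k)\ge\Phi(w)-b(\theta)\pm\xi g_k(x_k),\qquad
\Phi(w\mp\xi e_k)\ge\Phi(w)\mp\xi g_k(x^*_k(\theta)).
\]
Adding these gives $\xi|x_k-x_k^*(\theta)|\le\kappa(J_k(\theta)+b(\theta))$. So in a successful run, every late $j$ has $\|X_j-x^*(\theta_j)\|_1\le D(\theta_j)$, where
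\[
D=\min\Big\{2M,\ \frac\kappa\xi\sum_k(J_k+b)\Big\}\qquad\text{and}\qquad\E D\le C_\zeta\sqrt\ell .
\]

\head{Step 2: The bundle $x^*$ is not nearly constant.} Let $\xo$ be the equilibrium for $\beta$. By Lemma \ref{lem:spread}, $\xo(\theta)\ne\beta$ almost surely. The bundle $\beta$ is affordable, and strict concavity on $Q_0$ makes $\xo(\theta)$ the unique optimum. Hence
\[
\iota(\theta)=\min\{1,\ u(\xo(\theta),\theta)-u(\beta,\theta)\}/(K\kappa)
\]
has a positive mean $\bar\iota$. The bundles $\tilde x(\theta)=\xo(\theta)-\iota(\theta)\one$ are nonnegative, satisfy $u(\tilde x(\theta),\theta)\ge u(\beta,\theta)$, and have mean $\beta-\bar\iota\one$.

Put $c_*=\bar\iota/(4+4\kappa^2)$. Choose $\zeta$ so that at most $\min\{1/2,\,c_*/(16M)\}\,T$ individuals are early. Then choose $L_0$ and $T_0$ so that $\E D\le c_*/8$.

Suppose that $\E\|x^*-\bar x\|_1\le c_*/8$, where $\bar x=\E x^*$. By Hoeffding's inequality, for large $T$ there is a successful run in which the late averages of $D$, $\|x^*-\bar x\|_1$ and $\tilde x$ are within $o(1)$ of their means. In this run,
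\[
\frac1N\sum_i\|X_i-\bar x\|_1\le\frac{3c_*}8+o(1).
\]
The leftover is at most $\sqrt T$ and $B=N\beta$, so the average bundle is $\beta+o(1)$. It follows that $\|\bar x-\beta\|_1\le3c_*/8+o(1)$, and then that $\sum_i\|X_i-\beta\|_1\le c_*N$.

Give each late individual $Y_j=\tilde x(\theta_j)+\kappa^2\|X_j-\beta\|_1\one$ instead of $X_j$. Her utility is then at least $u(\beta,\theta_j)+\kappa\|X_j-\beta\|_1\ge u(X_j,\theta_j)$. The resources saved are
\[
\sum_{j\text{ late}}(X_j-Y_j)\ge\big(\bar\iota/2-(1+\kappa^2)c_*-o(1)\big)N\one=\big(\bar\iota/4-o(1)\big)N\one .
\]
This contradicts $\Deff\le\sqrt T$. So some coordinate $x_k^*$ has variance at least $(c_*/8K)^2$.

To finish, apply Lemma \ref{lem:last} with $Y=x^*_k$, $y_i=X_{i,k}$ and $r=\sqrt\ell$.
\end{proof}

\begin{theorem}[Uncertainty Principle for Complements]\label{thm:leontief}
Every Leontief economy, with any attendance, satisfies
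\[
W^*(L,T)\ge c\min\{\sqrt T,\ (L+T^{-1/d})^{-1}\}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:size}, $F$ contains a bundle of size at least $c$. So $c\le V(F,\theta)\le C$ for all $\theta$. Let $x^*(\theta)=V(F,\theta)\theta$. Since $\theta=x^*(\theta)/\|x^*(\theta)\|_1$, we have $|\theta-\theta'|\le C|x^*(\theta)-x^*(\theta')|$. Applying this to two independent types shows that some coordinate $x_k^*$ has variance at least $c$.

By \eqref{eq:leo} and \eqref{eq:pin}, Lemma \ref{lem:last} applies with $Y=x_k^*$, $y_i=u(X_i,\theta_i)\theta_{i,k}$, $D=b$ and $r=\ell$. This is the claim for $d\ge2$. For $d=1$, use $\ell\le L+CT^{-1/2}$.
\end{proof}

\section{Sensitivity of Choices to the Menu}

The lower bounds limit how far an algorithm can move a bundle. We now construct menus that use all of this freedom.

Consider first a regular economy with a population equilibrium $(p,\xo)$. Decompose each vector as $x=z(x)+(p\cdot x)\one$, where $z(x)\in p^\perp$. Call $\zo(\theta)=z(\xo(\theta))$ the \emph{base point} of $\theta$. Let $Z$ be the set of $z\in p^\perp$ such that the ball of radius $1/(2\kappa)$ around $z+I\one$ lies in $Q_0$. The set $Z$ is compact and convex. It contains the ball in $p^\perp$ of radius $1/(2\kappa)$ around every base point.

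A $C^2$ function $f:p^\perp\to\R$ defines the menu of bundles
\[
z+(I+f(z))\one,\qquad z\in Z.
\]
Call $f$ \emph{admissible} if $|f|\le c_1$ and $\|\nabla^2f\|\le c_1$ everywhere. If the constant $c_1$ is small, admissible menus lie in $Q_0$. Let $U_{\theta,f}(z)=u(z+(I+f(z))\one,\theta)$. Its second derivative in a direction $e\in p^\perp$, with $e'=e+(\nabla f\cdot e)\one$, is
\[
e'^\top\nabla^2u\,e'+(\one\cdot\nabla u)\,e^\top\nabla^2f\,e\le-|e'|^2/\kappa+K\kappa c_1|e|^2 .
\]
Since $|e|=|z(e')|\le(1+\sqrt K)|e'|$, we can fix $c_1$ so that every $U_{\theta,f}$ is $c$-strongly concave on $Z$. Write $x(\theta,f)$ for the unique favorite bundle of $\theta$ on the menu $f$. Note that $x(\theta,0)=\xo(\theta)$.

\begin{lemma}[Locality]\label{lem:local}
Let $\psi_1,\dots,\psi_n$ be admissible, with compact supports in pairwise disjoint open balls $O_1,\dots,O_n\subseteq Z$. Then $f=\sum_j\psi_j$ is admissible. Moreover, $x(\theta,f)=x(\theta,\psi_j)$ if $\zo(\theta)\in O_j$, and $x(\theta,f)=\xo(\theta)$ if $\zo(\theta)$ lies in none of the balls.
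\end{lemma}
\begin{proof}
Admissibility follows from disjointness. By strong concavity, a local maximizer on $Z$ is the unique global one. If $\zo(\theta)$ lies in no ball, then $f$ vanishes near it, so it remains a local maximizer.

Now let $\zo(\theta)\in O_j$, and let $z'$ maximize $U_{\theta,\psi_j}$. If $z'\notin O_j$, then $\psi_j$ vanishes near $z'$. So $z'$ maximizes $U_{\theta,0}$ and equals $\zo(\theta)$, a contradiction. Hence $z'\in O_j$. There $f=\psi_j$, so $z'$ also maximizes $U_{\theta,f}$.
\end{proof}

A change to the menu on a ball of radius $h$ can move a bundle by order $h$ along the budget plane, and by order $h^2$ across it. We therefore use the norm
\[
\|a\|_h=\max\{|z(a)|/h,\ |p\cdot a|/h^2\},\qquad 0<h\le1/(2\kappa).
\]
It satisfies $|a|\le Ch\|a\|_h$.

\begin{lemma}[Construction of Bumps]\label{lem:bump}
There are constants $c_2,C_2$ with the following property. For each type $\theta$ and each $a\in\R^K$ with $\|a\|_h\le c_2$, there is an admissible $\psi_{\theta,a}$, compactly supported in the open ball of radius $h$ around $\zo(\theta)$, such that:
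\begin{enumerate}
\item $x(\theta,\psi_{\theta,a})=\xo(\theta)+a$.
\item For every $\theta'$, the bundle $x(\theta',\psi_{\theta,a})$ is continuous in $a$, and $\|x(\theta',\psi_{\theta,a})-\xo(\theta')\|_h\le C_2\|a\|_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x=\xo(\theta)+a$. Define $g\in p^\perp$, the slope of $\theta$'s indifference surface at $x$, by
\[
g\cdot e=-\frac{\nabla u(x,\theta)\cdot e}{\nabla u(x,\theta)\cdot\one}\qquad(e\in p^\perp).
\]
The numerator vanishes when $a=0$, so $|g|\le C|a|\le Ch\|a\|_h$. Fix a smooth function $\chi$ that is compactly supported in the open unit ball and equals $1$ on the ball of radius $1/2$. Put
\[
\psi(z)=\psi_{\theta,a}(z)=\chi\Big(\frac{z-\zo(\theta)}h\Big)\Big(p\cdot a+g\cdot(z-z(x))\Big).
\]
On the support, the second factor is $O(h^2\|a\|_h)$ and its gradient is $O(h\|a\|_h)$. Therefore
\begin{equation}\label{eq:bump}
|\psi|\le Ch^2\|a\|_h,\qquad|\nabla\psi|\le Ch\|a\|_h,\qquad\|\nabla^2\psi\|\le C\|a\|_h .
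\end{equation}
For small $c_2$, the function $\psi$ is admissible and the cutoff equals $1$ near $z(x)$. Then $x$ is on the menu, and the choice of $g$ makes $z(x)$ a critical point of $U_{\theta,\psi}$. This proves the first claim.

For the second, $\nabla U_{\theta',0}$ vanishes at $\zo(\theta')$. So $|\nabla U_{\theta',\psi}(\zo(\theta'))|\le C(\|\psi\|_\infty+\|\nabla\psi\|_\infty)\le Ch\|a\|_h$. By strong concavity, the maximizer moves by at most $Ch\|a\|_h$. The cost of the chosen bundle changes by at most $\|\psi\|_\infty$, which \eqref{eq:bump} bounds. Continuity holds because the objective is jointly continuous in $(a,z)$ and has a unique maximizer on the compact set $Z$.
\end{proof}

For Leontief utilities, it is enough to rescale the equilibrium bundles by a Lipschitz function.

\begin{lemma}[Menus for Complements]\label{lem:leomenu}
In a Leontief economy there is a constant $c_3$ with the following property. If $f:\Theta\to[-\frac12,\frac12]$ is $c_3$-Lipschitz and $x(\theta)=(1+f(\theta))\xo(\theta)$, then $u(x(\theta'),\theta)\le u(x(\theta),\theta)$ for all $\theta,\theta'$.
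\end{lemma}
\begin{proof}
The vector $\xo(\theta')-\xo(\theta)$ has length at least $c|\theta-\theta'|$ and is orthogonal to $p\in[c,C]^K$. So some coordinate $k$ satisfies $\xo_k(\theta')\le(1-c'|\theta-\theta'|)\xo_k(\theta)$. Also $1+f(\theta')\le(1+2c_3|\theta-\theta'|)(1+f(\theta))$. With $c_3=c'/2$ we get $x_k(\theta')\le x_k(\theta)$. Hence $u(x(\theta'),\theta)\le x_k(\theta)/\theta_k=u(x(\theta),\theta)$.
\end{proof}

\section{\Alg}

The algorithm has two components. The first decides what correction is needed in each round. The second makes that correction without exceeding the envy allowance.

\head{Steering the Surplus.} The inputs are $L\le1$ and a failure probability $\delta$. Put $\Lambda=\log(2(K+1)/\delta)$. The \emph{control range} $r$ is specified below. For a large constant $C_0$, set
\[
\tau=C_0\Lambda/r^2,\qquad\rho=\tau r,\qquad s_t=T+1-t,\qquad\tau_t=\tau+s_t .
\]
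The algorithm reserves $\rho$ units of each resource, and takes an equilibrium $(p,\xo)$ for $\beta'=\beta-\rho\one/m_1$. Let $\mathcal H_t$ be the history before round $t$, and $B_t$ the remaining stock. Let $\bar x_t$ be the mean bundle under the commitments made so far, as defined below, with $\bar x_1=\beta'$. The forecast surplus and its rate are
\[
S_t=B_t-\rho\one-m_t\bar x_t,\qquad R_t=S_t/\tau_t .
\]
Thus $S_1=0$, $B_{T+1}=\rho\one+S_{T+1}$, and
\begin{equation}\label{eq:inc}
S_{t+1}-S_t=\mu_t\bar x_t-\sum_{i\text{ in round }t}X_i-m_{t+1}(\bar x_{t+1}-\bar x_t).
\end{equation}
Before round $t$, the algorithm chooses a control $a_t\in\R^K$ such that
\begin{equation}\label{eq:drift}
\E[S_{t+1}-S_t\mid\mathcal H_t]=-R_t .
\end{equation}
Lemma \ref{lem:control} supplies this control whenever $R_t$ lies in the \emph{control region}. This region is $\{\|R\|_h\le c_2/4\}$ for regular economies and $\{|R|\le r\}$ for Leontief economies.

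The algorithm \emph{halts} at the start of a round, and gives out nothing more, if $R_t$ is outside the control region. It also halts if some coordinate of $B_t$ is below a constant that bounds the consumption of one round. So it is always feasible.

\head{Making the Correction in a Regular Economy.} There are two modes. A diverse economy uses the one with the larger $h$, and other regular economies use the first. We set $r=h$ if attendance is fixed and $r=h^2$ otherwise.
\begin{enumerate}
\item \textbf{(Tolerant mode, $h=c\sqrt L$):} The first individual of round $t$ receives $\xo(\theta)+a_t$. The others receive their equilibrium bundles. Here $\bar x_t=\beta'$.
\item \textbf{(Exact mode, $h=cT^{-1/d}$):} Start with the menu $f_1=0$. Call the first individual of round $t$ \emph{isolated} if her base point is at distance at least $2h$ from the base points of all individuals of earlier rounds. If she is isolated and has type $\theta$, set $f_{t+1}=f_t+\psi_{\theta,a_t}$. Otherwise set $f_{t+1}=f_t$. Every individual $i$ of the round receives $x(\theta_i,f_{t+1})$. Here $\bar x_t=\E_\theta\,x(\theta,f_t)$.
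\end{enumerate}
In the exact mode, Lemma \ref{lem:spread} lets us choose the constant in $h$ so that
\begin{equation}\label{eq:alpha}
\alpha:=\sup_z\Pr(|\zo(\theta)-z|<2h)\le\frac{\min\{1/2,\ 1/(4C_2)\}}{\bar nT}.
\end{equation}

\head{Making the Correction in a Leontief Economy.} An individual of type $\theta$ in round $t$ receives $(1+f_t(\theta))\xo(\theta)$. We use the mode with the larger $r$.
\begin{enumerate}
\item \textbf{(Tolerant mode, $r=cL$):} Set $f_t(\theta)=a_t\cdot\xo(\theta)$ and $\bar x_t=\beta'$.
\item \textbf{(Exact mode, $r=ch$):} For a small constant $\epsilon$, tile the plane of $\Theta$ with cubes of side $h=(\epsilon/(\bar nT))^{1/d}$. Let $\chi(\theta)=\min\{1,\operatorname{dist}(\theta,\text{cube boundaries})/(\epsilon h)\}$. A cube permanently stores the control of the first round in which some type lands in it. Set $f_t(\theta)=\chi(\theta)\,a\cdot\xo(\theta)$, where $a$ is the stored control if $\theta$'s cube was visited before round $t$, and $a=a_t$ otherwise. Here $\bar x_t$ is the mean bundle when $a_t=0$.
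\end{enumerate}

\head{The Static Case.} If $r\le\sqrt{\Lambda/T}$, the algorithm instead reserves $\rho=C_0\sqrt{\Lambda T}$ and gives everyone her equilibrium bundle, halting only for lack of stock.

\section{Envy and Efficiency Bound for \Alg}

In this section constants do not depend on $\delta$.

\begin{theorem}\label{thm:upper}
Let $L\in[0,1]$, $\delta\in(0,1)$ and $T\ge C\Lambda$. In a regular or Leontief economy, there is an event $\mathcal E$ of probability at least $1-\delta$ on which \Alg\ has $\Envy\le L$, and
\[
\E[\Deff\,;\,\mathcal E]\le C\min\{\sqrt{\Lambda T},\ \Lambda/r\}+C\log T .
\]
Up to constant factors, $r$ is as follows.
\begin{center}\upshape
\begin{tabular}{llll}
\toprule
& regular & diverse & Leontief\\
\midrule
attendance not fixed & $L$ & $L+T^{-2/d}$ & $L+T^{-1/d}$\\
fixed attendance & $\sqrt L$ & $(L+T^{-2/d})^{1/2}$ & $L+T^{-1/d}$\\
\bottomrule
\end{tabular}
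\end{center}
In a Leontief economy the bound holds pointwise on $\mathcal E$ and without the $\log T$ term, and no individual can gain by misreporting her type.
\end{theorem}

Taking $\delta=(1-q)/2$ and applying Markov's inequality gives the upper bounds on $W^*$ stated in the introduction. Taking $\delta=1/T$ bounds the unconditional expected inefficiency, at the cost of a factor $\log T$, since $\Deff\le\|B\|_1$ always.

In every case $\rho\le C_0\sqrt{\Lambda T}$. So the condition $T\ge C\Lambda$ puts $\beta'$ close enough to $\beta$ for the equilibrium to exist. The first lemma shows that the required control exists too. The difficulty is that a change to the menu also affects future arrivals.

\begin{lemma}\label{lem:control}
If $R_t$ is in the control region, then \eqref{eq:drift} has a solution $a_t$. In a Leontief economy it satisfies $|a_t|\le C|R_t|$. In a regular economy it satisfies
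\begin{equation}\label{eq:abound}
\|a_t\|_h\le4\|R_t\|_h\qquad\text{and}\qquad|a_t|\le2|R_t|+C\frac{s_t}T\,h\|R_t\|_h .
\end{equation}
In both cases $|S_{t+1}-S_t|\le C$. In a regular economy with fixed attendance, also $|p\cdot(S_{t+1}-S_t)|\le Ch^2$.
\end{lemma}
\begin{proof}
\emph{Regular economies.} In the tolerant mode, take $a_t=R_t$. In the exact mode, the centers of the bumps are at least $2h$ apart, so Lemma \ref{lem:local} applies. By \eqref{eq:alpha}, the first individual of the round is isolated with conditional probability $\pi\ge1-\bar nT\alpha\ge1/2$. If she is isolated, then $x(\theta,f_t)=\xo(\theta)$, and the control $a$ changes her bundle by exactly $a$. Given her type, the other individuals of the round receive $\bar x_{t+1}$ on average. By \eqref{eq:inc}, the left side of \eqref{eq:drift} is therefore $-\pi a-E(a)$, where
\[
E(a)=(m_t-1)\,\E[\bar x_{t+1}-\bar x_t\mid\mathcal H_t].
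\]
A new bump affects only types whose base points lie in its ball, and these have probability at most $\alpha$. By Lemma \ref{lem:bump}, \eqref{eq:alpha} and $m_t\le\bar ns_t$,
\begin{equation}\label{eq:follow}
m_t\|\bar x_{t+1}-\bar x_t\|_h\le\bar ns_t\,\alpha\,C_2\|a\|_h\le\frac{s_t}{4T}\|a\|_h .
\end{equation}
The same bound holds for $\|E(a)\|_h$. The map $E$ is continuous by Lemma \ref{lem:bump} and bounded convergence. So $a\mapsto(R_t-E(a))/\pi$ maps the ball $\{\|a\|_h\le4\|R_t\|_h\}$ continuously into itself. By Brouwer's theorem it has a fixed point $a_t$. This solves \eqref{eq:drift}, and $|a_t|\le2|R_t|+2|E(a_t)|$ gives \eqref{eq:abound}.

In either mode, all bundles and $\bar x_t$ are bounded and cost $I+O(h^2)$ at the prices $p$. The last term of \eqref{eq:inc} is bounded in $\|\cdot\|_h$, by \eqref{eq:follow}. This gives both increment bounds, the second because $N_t=\mu_t$.

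\emph{Leontief economies.} The matrix $\Sigma=\E[\xo(\xo)^\top]$ satisfies $\Sigma\succeq c\,\mathrm{Id}$. By \eqref{eq:inc}, the left side of \eqref{eq:drift} is $-\Gamma_ta_t$ for a matrix $\Gamma_t$. In the tolerant mode, $\Gamma_t=\mu_t\Sigma$. In the exact mode,
\[
\Gamma_t=\E_\theta\Big[\big(\mu_t+m_{t+1}\pi_t(\theta)\big)\,\chi(\theta)\,\xo(\theta)\xo(\theta)^\top\,;\ \theta\text{'s cube is unvisited}\Big],
\]
where $\pi_t(\theta)$ is the probability that this cube is visited in round $t$. The visited cubes have probability at most $\bar nT\kappa h^d=\kappa\epsilon$. The set $\{\chi<1\}$ fills at most a fraction $2d\epsilon$ of each cube, so it has probability at most $C\epsilon$. Since $\mu_t\ge1$, we get $\Gamma_t\succeq\Sigma-C\epsilon\,\mathrm{Id}\succeq c\,\mathrm{Id}$ for small $\epsilon$. Take $a_t=\Gamma_t^{-1}R_t$. At most $\bar n$ cubes are visited in a round, so the last term of \eqref{eq:inc} is $O(Th^d|a_t|)=O(1)$. The other terms are bounded.
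\end{proof}

\begin{lemma}\label{lem:envy}
If the algorithm does not halt, then $\Envy\le L$. In the exact modes, $\Envy=0$. In a Leontief economy the algorithm is strategyproof.
\end{lemma}
\begin{proof}
The static case is immediate from Definition \ref{def:eq}.

Consider a regular economy. In the tolerant mode, every bundle costs $I+O(h^2)$ and is within $O(h)$ of its owner's equilibrium bundle. By \eqref{eq:taylor},
\[
u(X_j,\theta_i)\le u(\xo(\theta_i),\theta_i)+Ch^2\le u(X_i,\theta_i)+2Ch^2 .
\]
So $\Envy\le L$ if the constant in $h$ is small. In the exact mode, the ball of a new bump contains no base point from an earlier round. By Lemma \ref{lem:local}, it changes no earlier individual's favorite bundle. Hence $X_i=x(\theta_i,f_{T+1})$ for all $i$. Everyone holds her favorite bundle from the same final menu, so there is no envy.

Consider a Leontief economy, where $|a_t|\le Cr$. In the tolerant mode, $f_t$ is bounded by $Cr$ and is $Cr$-Lipschitz. Rescaling envy-free bundles by $1\pm Cr$ creates envy $O(r)$, which is at most $L$. In the exact mode, $f_t$ is bounded by $Cr$, is $Cr/(\epsilon h)$-Lipschitz on each cube, and vanishes on cube boundaries. It therefore has the same Lipschitz bound on the convex set $\Theta$.

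So, if the constant in $r$ is small, Lemma \ref{lem:leomenu} applies to every $f_t$ in both modes. In the exact mode, $f_T(\theta_i)=f_t(\theta_i)$ for each individual $i$ of round $t$. Applying the lemma to $f_T$ gives $\Envy=0$. Both $f_t$ and the decision to halt are fixed before round $t$, so applying the lemma to $f_t$ gives strategyproofness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
In the static case, Hoeffding's inequality shows that with probability at least $1-\delta$, the total demand for each resource is within $\rho/2$ of its mean. Then the algorithm does not halt, and $\Deff\le C\rho$ by Lemma \ref{lem:ineff} or \eqref{eq:leo}.

Otherwise, consider the process that ignores the stock check and is stopped when $R_t$ first leaves the control region. Keep $R_t$ constant from then on. Let $\nu=h^2$ in a regular economy with fixed attendance, and $\nu=1$ in all other cases.

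\head{Step 1: The surplus stays small.} Since $\tau_{t+1}=\tau_t-1$, equation \eqref{eq:drift} makes $R_t$ a martingale with $R_1=0$. By Lemma \ref{lem:control}, its increments satisfy $|R_{t+1}-R_t|\le C/\tau_{t+1}$ and $|p\cdot(R_{t+1}-R_t)|\le C\nu/\tau_{t+1}$. Using $\sum_{t'\le t}\tau_{t'}^{-2}\le2/\tau_t$, we get
\begin{equation}\label{eq:moments}
\E|R_t|^2\le C/\tau_t,\qquad\E(p\cdot R_t)^2\le C\nu^2/\tau_t .
\end{equation}
Apply the maximal Azuma--Hoeffding inequality to the $K$ coordinates of $R_t$ and to $p\cdot R_t$. This gives an event $\mathcal E$ of probability at least $1-\delta$ on which, for all $t\le T+1$,
\[
|R_t|\le C\sqrt{\Lambda/\tau}=Cr/\sqrt{C_0},\qquad|p\cdot R_t|\le C\nu r/\sqrt{C_0}.
\]
Here $C$ does not depend on $C_0$. In a regular economy $(r,\nu)$ is $(h^2,1)$ or $(h,h^2)$, so also $\|R_t\|_h\le C/\sqrt{C_0}$.

For large $C_0$, therefore, on $\mathcal E$ the process never leaves the control region, and $|S_{T+1}|=\tau|R_{T+1}|\le\rho/2$. Each coordinate of $B_{T+1}$ then lies in $[\rho/2,3\rho/2]$. The stock only decreases and $\rho\ge C_0$, so the stock check never fails. On $\mathcal E$ the algorithm thus agrees with this process and does not halt, and its leftover is $O(\Lambda/r)$. Lemma \ref{lem:envy} gives the envy bound. In a Leontief economy each bundle is proportional to its owner's type. So $\Deff$ equals the leftover by \eqref{eq:leo}, and that case is complete.

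\head{Step 2: Misallocation is small.} By Lemma \ref{lem:ineff}, it remains to bound $\E\sum_i|X_i-\xo(\theta_i)|^2$ over the individuals served before the process stops. In both attendance regimes, \eqref{eq:moments} gives
\[
\E\big[h^2\|R_t\|_h^2\big]\le\frac{C(1+\nu^2/h^2)}{\tau_t}\le\frac C{r\tau_t}.
\]
By Lemma \ref{lem:local}, each individual is moved by at most one control. The control $a_t$ moves the first individual of round $t$ by at most $|a_t|$. In the exact mode it also moves any other individual whose base point falls in the new ball, by at most $Ch\|R_t\|_h$. Given $\mathcal H_t$ and the ball, the expected number of these others is at most $m_t\alpha\le s_t/T$. By \eqref{eq:abound} and $s_t\le\min\{T,\tau_t\}$,
\[
\E\sum_i|X_i-\xo(\theta_i)|^2
\le C\sum_{t=1}^T\Big(\E|R_t|^2+\frac{s_t}T\,\E\big[h^2\|R_t\|_h^2\big]\Big)
\le C\sum_{t=1}^T\Big(\frac1{s_t}+\frac1{rT}\Big)
\le C\log T+\frac Cr .
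\]
Together with Step 1, this proves the theorem.
\end{proof}

\section{Conclusion}

We determined the tradeoff between hindsight envy and inefficiency for diverse smooth economies and for Leontief economies. The curve $\min\{\sqrt T,1/L\}$ is correct for every regular economy with random attendance and either finitely many types or at most five resources, up to an additive $\log T$. With more resources, differences in taste give the algorithm enough room to absorb most of the demand noise without creating any envy. The entropy of menus shows that no algorithm can find more room.

Two small gaps remain for smooth utilities: the additive $\log T$, and the factor $\sqrt{\log T}$ for three resources and fixed attendance. We have not tracked how the constants depend on $K$, and we have not studied the counterfactual envy criterion of \cite{sjby}. Our algorithm for smooth utilities observes types and solves a $K$-dimensional fixed-point problem in each round. It is open whether a strategyproof mechanism attains the same rates, as one does for Leontief utilities.

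\begin{thebibliography}{99}\small
\bibitem{perish} S. Banerjee, C. Hssaine and S. R. Sinclair. Online fair allocation of perishable resources. arXiv:2406.02402.
\bibitem{occam} A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth. Occam's razor. \emph{Information Processing Letters}, 24, 1987.
\bibitem{bron} E. M. Bronshtein. $\epsilon$-entropy of convex sets and functions. \emph{Siberian Mathematical Journal}, 17, 1976.
\bibitem{cl} P. Champsaur and G. Laroque. Fair allocations in large economies. \emph{Journal of Economic Theory}, 25, 1981.
\bibitem{debreu} G. Debreu. The coefficient of resource utilization. \emph{Econometrica}, 19, 1951.
\bibitem{drf} A. Ghodsi, M. Zaharia, B. Hindman, A. Konwinski, S. Shenker and I. Stoica. Dominant resource fairness: Fair allocation of multiple resource types. In \emph{NSDI}, 2011.
\bibitem{gs} A. Guntuboyina and B. Sen. Covering numbers for convex functions. \emph{IEEE Transactions on Information Theory}, 59, 2013. arXiv:1204.0147.
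\bibitem{hammond} P. J. Hammond. Straightforward individual incentive compatibility in large economies. \emph{Review of Economic Studies}, 46, 1979.
\bibitem{jy} D. Jalota and Y. Ye. Stochastic online Fisher markets: Static pricing limits and adaptive enhancements. arXiv:2205.00825.
\bibitem{jasin} S. Jasin. Reoptimization and self-adjusting price control for network revenue management. \emph{Operations Research}, 62, 2014.
\bibitem{jk} S. Jasin and S. Kumar. A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. \emph{Mathematics of Operations Research}, 37, 2012.
\bibitem{kps} I. Kash, A. D. Procaccia and N. Shah. No agent left behind: Dynamic fair division of multiple resources. \emph{Journal of Artificial Intelligence Research}, 51, 2014.
\bibitem{kt} A. N. Kolmogorov and V. M. Tikhomirov. $\epsilon$-entropy and $\epsilon$-capacity of sets in function spaces. \emph{Uspekhi Matematicheskikh Nauk}, 14, 1959.
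\bibitem{ntv} T. Nguyen, A. Teytelboym and S. Vardi. Dynamic combinatorial assignment. arXiv:2303.13967.
\bibitem{replenish} C. Onyeze, S. R. Sinclair, C. Hssaine and S. Banerjee. Sequential fair allocation with replenishments: A little envy goes an exponentially long way. arXiv:2508.21753.
\bibitem{sjby} S. R. Sinclair, G. Jain, S. Banerjee and C. L. Yu. Sequential fair allocation: Achieving the optimal envy-efficiency tradeoff curve. arXiv:2105.05308.
\bibitem{varian74} H. R. Varian. Equity, envy, and efficiency. \emph{Journal of Economic Theory}, 9, 1974.
\bibitem{varian76} H. R. Varian. Two problems in the theory of fairness. \emph{Journal of Public Economics}, 5, 1976.
\bibitem{zp} D. Zeng and A. Psomas. Fairness-efficiency tradeoffs in dynamic fair division. In \emph{EC}, 2020.
\end{thebibliography}
\end{document}
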